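\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ca}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\No}{\mathcal N}
\newcommand{\Bad}{\mathcal B}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Return Times Along Cantor Sets]{The Return Times Theorem Along Integer Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ca$ be the set of non-negative integers whose base $b$ digits all lie in a set $D$, where $0\in D$ and $|D|\geq 2$. We prove that Bourgain's return times theorem holds along $\Ca$: if $(X,\mu,T)$ is ergodic and $f\in L^\infty(X)$, then almost every $x$ has the property that
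\[ \frac{1}{|\Ca\cap[0,N]|}\sum_{n\in\Ca,\ n\leq N} f(T^nx)g(S^ny) \]
converges $\nu$-almost everywhere, for every system $(Y,\nu,S)$ and every $g\in L^2(Y)$. In particular, the Wiener--Wintner theorem holds along $\Ca$. This strengthens the pointwise ergodic theorem of Brokering Pinilla, Iosevich, and Krause.

The main ingredients are a version of Bourgain's multi-frequency maximal inequality for a Hamming-type metric on the circle, and a hypercontractive estimate on the $b$-adic factor of $X$.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{system} we mean a probability space with an invertible measure-preserving transformation. In the late 1980s, Bourgain showed that a typical orbit of one system is a good weight for the pointwise ergodic theorem in every other system.

\begin{theorem}[Return times; see the appendix to \cite{B}]\label{rt}
Let $(X,\mu,T)$ be ergodic and $f\in L^\infty(X)$. For almost every $x$, the averages
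$\frac1N\sum_{n\leq N}f(T^nx)g(S^ny)$
converge $\nu$-almost everywhere for every system $(Y,\nu,S)$ and every $g\in L^\infty(Y)$.
\end{theorem}

The point is that the exceptional set of $x$ does not depend on $Y$. Taking $Y$ to be a rotation already yields the Wiener--Wintner theorem.

In their survey, Assani and Presser \cite[\S7]{AP} ask whether Theorem \ref{rt} survives when $n$ is restricted to a sequence along which the pointwise ergodic theorem holds. For the primes, Wiener--Wintner and return times theorems were recently obtained by Fornal, Fragkos, Krause, Lacey, Mousavi, and Sun; see \cite{F6,FK}.

We study this question for sets with missing digits. Fix $b\geq2$ and $D\subset\{0,\dots,b-1\}$ with $0\in D$ and $|D|\geq2$, and define the \emph{integer Cantor set}
\[ \Ca:=\bigcup_{j\geq0}\Ca_j,\qquad \Ca_j:=\Big\{\sum_{i<j}\omega_ib^i:\omega_i\in D\Big\}.\]
It has about $N^{\log|D|/\log b}$ elements below $N$, and this exponent can be arbitrarily small. Mean convergence and recurrence along such sets were studied by Kra and Shalom \cite{KS}, in the setting of IP sets, and by Burgin, Fragkos, Lacey, Mena, and Reguera \cite{BF1,BF2}. The question of pointwise convergence was raised in \cite{KS,BF1}, and was answered in July of 2026 by Brokering Pinilla, Iosevich, and Krause.

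\begin{theorem}[\cite{BIK}]
For every system $(Y,\nu,S)$ and $g\in L^2(Y)$, the averages of $g(S^ny)$ over $n\in\Ca\cap[0,N]$ converge almost everywhere.
\end{theorem}

Our main result answers the question of Assani and Presser for all of these sets.

\begin{theorem}\label{main}
Let $(X,\mu,T)$ be ergodic, let $\frac1{p_1}+\frac1{p_2}\leq\frac12$, and let $f\in L^{p_1}(X)$. There is a set $X_f\subset X$ of full measure such that for every $x\in X_f$, every system $(Y,\nu,S)$, and every $g\in L^{p_2}(Y)$,
\[ \lim_{N\to\infty}\frac{1}{|\Ca\cap[0,N]|}\sum_{n\in\Ca,\ n\leq N}f(T^nx)g(S^ny) \]
exists for $\nu$-almost every $y$. If the spectral measure of $f$ has no atoms, the limit is $0$.
\end{theorem}

Specializing to rotations gives the following.

\begin{corollary}
Let $(X,\mu,T)$ be ergodic and $f\in L^2(X)$. For almost every $x$, the averages of $e^{2\pi in\theta}f(T^nx)$ over $n\in\Ca\cap[0,N]$ converge for all $\theta$.
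\end{corollary}

To our knowledge, neither statement was previously known for any proper set of digits, even for bounded functions. The range of exponents comes from H\"older's inequality, and we do not claim that it is optimal.

The covering argument in the appendix to \cite{B} uses the almost invariance of long intervals under translation, which the sets $\Ca_j$ lack. We argue instead on the frequency side. For fixed $x$, the averages act on $g$ through the multipliers $\E_{n\in\Ca_j}f(T^nx)e^{2\pi in\theta}$. Two characters correlate on $\Ca_j$ only when their frequencies are close in a metric $d_j$ which resembles the Hamming distance between their first $j$ digits. These metrics are not uniformly doubling.

We sort the pairs $(\theta,j)$ into levels. Roughly, level $k$ consists of those for which a $d_j$-ball around $\theta$ carries mass $2^{-k}$ for the spectral measure of $f$. Each level is governed by $O(2^k)$ frequencies which do not depend on $x$, so a multi-frequency maximal inequality applies. It gives a geometrically decaying bound away from a small number of balls, which do depend on $x$. The frequencies that fall in such balls at infinitely many levels are then shown to contribute nothing to the limit.

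The paper is organized as follows.

In \S2 we introduce the metrics $d_j$ and prove a single-frequency variational estimate;

in \S3 we prove the multi-frequency maximal inequality;

in \S4 we identify sets of frequencies which may be discarded; and

in \S5 we carry out the decomposition into levels and finish the proof.

\section{Preliminaries}
\subsection{Notation}
We write $e(t):=e^{2\pi it}$, $\N:=\{0,1,\dots\}$, and $\|t\|$ for the distance from $t$ to $\Z$. Averages and expectations are denoted by $\E$. Hilbert spaces are separable, and their norms are denoted by $|\cdot|$. For a bounded Borel function $n$ on $\TT$, possibly Hilbert space valued, $n(S)g$ is defined by the spectral theorem, with $e(\theta)$ corresponding to $g\mapsto g\circ S$. Thus $\|n(S)g\|_2^2=\int|n|^2d\sigma_g$, where $\sigma_g$ is the spectral measure of $g$.

The constants $c,C>0$, and those implicit in $\lesssim$, may depend on $b$, $D$, and an integer $h$ introduced below. They never depend on the system $Y$.

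Let $d=\gcd D$. Replacing $D,T,S$ by $D/d,T^d,S^d$, and treating separately the finitely many ergodic components of $T^d$, we assume from now on that $\gcd D=1$. Give $D$ the uniform probability measure. The unit vectors $v(t):=(e(at))_{a\in D}\in L^2(D)$ then satisfy
\begin{equation}\label{gap}
c\|t-t'\|^2\leq 1-|\langle v(t),v(t')\rangle|^2\leq C\|t-t'\|^2 .
\end{equation}

\subsection{The Digit Metrics}
Define
\[ \Lambda_j(\xi):=\sum_{0\leq i<j}\|b^i\xi\|,\qquad d_j(\theta,\theta'):=\Lambda_j(\theta-\theta').\]
The $d_j$ form an increasing sequence of pseudometrics on $\TT$. We write $\Delta_j(\theta,r)$ for the closed $d_j$-ball of radius $r$ about $\theta$.

Set $\delta:=1/(2b)$, and call a position $i\in\N$ \emph{active} for $\xi$ if $\|b^i\xi\|\geq\delta$. At an inactive position, $\|b^{i+1}\xi\|=b\|b^i\xi\|$. So if $[j,j')$ contains no active position, then
\begin{equation}\label{run}
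\|b^j\xi\|\leq b^{j-j'},\qquad \Lambda_{j'}(\xi)-\Lambda_j(\xi)\leq\|b^{j'}\xi\|\leq\tfrac12 .
\end{equation}
It follows that $\Lambda_j(\xi)\to\infty$ unless $\xi\in\Z[1/b]$, and that
\begin{equation}\label{sq}
\sum_{i<j}\|b^i\xi\|^2\geq\delta^2(\Lambda_j(\xi)-1).
\end{equation}
Comparison with an integral gives, for $r\geq1$,
\begin{equation}\label{tail}
\sum_{i\geq j}\|b^i\xi\|e^{-\Lambda_i(\xi)/r}\lesssim re^{-\Lambda_j(\xi)/r}.
\end{equation}
Finally, for $0<p\leq\frac12$ put $\lambda_i(\xi):=\sin^2(\pi b^i\xi)$ and $\Gamma_j(\xi):=\prod_{i<j}(1-p\lambda_i(\xi))$. Using \eqref{sq} for the upper bound, we have
\begin{equation}\label{Gamma}
e^{-2\pi p\Lambda_j}\leq\Gamma_j\lesssim e^{-cp\Lambda_j}.
\end{equation}

\subsection{Variational Estimates}
For a sequence $a=(a_j)_{j\geq0}$ in a Hilbert space, let
\[ \|a\|_{\V^q}:=\sup_j|a_j|+\sup_{j_0<j_1<\cdots}\Big(\sum_l|a_{j_{l+1}}-a_{j_l}|^q\Big)^{1/q}.\]
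For $q\geq2$, Minkowski's inequality gives
\begin{equation}\label{mink}
\Big\|\bigoplus_\alpha a^\alpha\Big\|_{\V^q}^2\lesssim\sum_\alpha\|a^\alpha\|_{\V^q}^2 .
\end{equation}
L\'epingle's inequality \cite{Le} states that $\big\|\|M\|_{\V^q}\big\|_2\lesssim_q\sup_j\|M_j\|_2$ when $q>2$ and $M$ is a martingale or reverse martingale. By \eqref{mink}, it holds for Hilbert space valued $M$.

We also use the Rademacher--Menshov inequality in its variational form (see \cite{LL}). Suppose that $a_{j+1}=a_j$ for all $j$ outside a set $\J$ with $|\J|\leq N$, where $N\geq2$. Splitting intervals into dyadic ones produces $O(\log N)$ increasing sequences $(j_{m,l})_l$, depending only on $\J$, such that
\begin{equation}\label{RM}
\|a\|_{\V^2}^2\lesssim|a_0|^2+\log N\sum_m\sum_l|a_{j_{m,l+1}}-a_{j_{m,l}}|^2 .
\end{equation}
In particular, multipliers $n_j$ which change only at positions in $\J$ satisfy
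\begin{equation}\label{RM2}
\big\|\sup_j|n_j(S)g|\big\|_2\lesssim\log N\cdot\sup_\theta\|n(\theta)\|_{\V^2}\|g\|_2 .
\end{equation}

Our single-frequency estimate requires no regularity in $\theta$, which will allow us to cut the circle into arbitrary Borel sets.

\begin{lemma}\label{single}
Let $q>2$, $r\geq1$, and $\alpha\in\TT$. Suppose that the Hilbert space valued multipliers $n_j$ satisfy $|n_0|\leq1$ and
\[ |n_{j+1}(\theta)-n_j(\theta)|\leq\|b^j(\theta-\alpha)\|\,e^{-d_j(\theta,\alpha)/r}.\]
Then $\big\|\|(n_j(S)g)_j\|_{\V^q}\big\|_2\lesssim_q r\|g\|_2$.
\end{lemma}

\begin{proof}
Taking the product of $Y$ with a rotation, we may assume that $\alpha=0$. By \eqref{tail}, $n_j$ has a limit of size $O(r)$. After subtracting it, we have $|n_j|\lesssim re^{-\Lambda_j/r}$. By monotone convergence we may now restrict $j$ to a finite range.

Take $p=1/(4\pi r)$ and set $a_j:=n_j/\Gamma_j$. By \eqref{Gamma},
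\[ |a_{j+1}-a_j|=\frac{|n_{j+1}-n_j+p\lambda_jn_j|}{\Gamma_{j+1}}\lesssim\|b^j\theta\|e^{-\Lambda_j/2r}.\]
Let $j^-$ be the largest $i\leq j$ such that $i=0$ or $i-1$ is active for $\theta$. By \eqref{run},
$|n_j-\Gamma_ja_{j^-}|\lesssim\|b^j\theta\|e^{-\Lambda_j/2r}$.
The squares of these errors sum to $O(r)$, so a square function disposes of them. Moreover,
\[ a_{j^-}=a_0+\sum_{i<j\text{ active}}c_i,\qquad |c_i|\lesssim e^{-\Lambda_i/2r},\qquad\sum_{i\text{ active}}|c_i|^2\lesssim r.\]

Let $\rho_i\in\{0,1\}$ be independent with mean $p$, and let $Q^\rho_j:=\prod_{i<j}(1-\rho_i\lambda_i)$. Then
\[ \E Q_j^\rho=\Gamma_j,\qquad \E\,(p-\rho_i)Q^\rho_j=1_{i<j}\,\frac{p(1-p)\lambda_i}{1-p\lambda_i}\,\Gamma_j .\]
Hence $\Gamma_ja_{j^-}=\E\,Q_j^\rho w^\rho$, where the multiplier
\[ w^\rho:=a_0+\sum_{i\text{ active}}\frac{(p-\rho_i)(1-p\lambda_i)}{p(1-p)\lambda_i}\,c_i \]
does not depend on $j$. Since $\lambda_i\gtrsim1$ at active positions, $\E|w^\rho(\theta)|^2\lesssim r^2$ for every $\theta$.

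It therefore suffices to bound the $\V^q$ norm of $(Q_j^\rho(S)G)_j$ in $L^2$ by $C_q\|G\|_2$, for each fixed $\rho$. We use Rota's dilation \cite{Ro}. For $\kappa\in\{0,1\}^\N$ put $z_j(\kappa):=\sum_{i<j}\kappa_i\rho_ib^i$, and on $Y\times\{0,1\}^\N$ define
\[ M_j(y,\kappa):=\E_{\kappa'}\,G(S^{z_j(\kappa')-z_j(\kappa)}y).\]
The maps which flip $\kappa_i$ and apply $S^{(1-2\kappa_i)\rho_ib^i}$ to $y$ are commuting measure-preserving involutions, and $M_j$ is the average of $G$ over the group generated by the first $j$ of them. So $M$ is a reverse martingale. As $Q_j^\rho(S)G=\E_\kappa M_j$, L\'epingle's inequality finishes the proof.
\end{proof}

We record the form of the linear theorem that we need. Let $\mathcal Z$ denote the $\sigma$-algebra generated by the sets which are invariant under some $b^i$-th power of the transformation.

\begin{corollary}\label{linear}
Let $h\in\N$ and $g\in L^2(Y)$. The averages $\E_{n\in hb^j+\Ca_j}g\circ S^n$ satisfy an $L^2$ maximal inequality, and converge almost everywhere and in $L^2$. The limit is $\mathcal Z$-measurable and independent of $h$.
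\end{corollary}

\begin{proof}
The multipliers are $e(hb^j\theta)\prod_{i<j}\E_{a\in D}e(ab^i\theta)$. By \eqref{gap} and \eqref{sq}, their increments are $O(\|b^j\theta\|e^{-c\Lambda_j(\theta)})$, so Lemma \ref{single} applies. Their pointwise limit is supported on $\Z[1/b]$ and does not depend on $h$.
\end{proof}

\section{A Multi-Frequency Maximal Inequality}
The goal of this section is an analogue, for the metrics $d_j$, of Bourgain's multi-frequency lemma \cite[Lemma 4.11]{B} and of its weighted versions in \cite{DLTT,NOT}. The frequencies need not be separated.

\begin{proposition}\label{MF}
Let $K\geq2$ and $r\geq1$, and let $\Theta\subset\TT$ and $\J\subset\N$ have at most $K$ elements each. Suppose that the Hilbert space valued multipliers $n_j$ satisfy $\|n(\theta)\|_{\V^2}\leq1$ for all $\theta$, and that for $j\notin\J$
\begin{equation}\label{hyp}
|n_{j+1}(\theta)-n_j(\theta)|\leq K\max\{\|b^j(\theta-\alpha)\|:\alpha\in\Theta,\ d_j(\theta,\alpha)\leq r\},
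\end{equation}
where $\max\emptyset=0$. Then for every $\eps>0$,
\[ \big\|\sup_j|n_j(S)g|\big\|_2\lesssim_\eps K^\eps r^3\|g\|_2 .\]
\end{proposition}

\subsection{Tools}
The first lemma is Bourgain's entropy argument. See also \cite[\S3]{CHKLP}, where it is combined with a vector-valued variational estimate, as it will be here.

\begin{lemma}\label{chain}
If $q>2$ and $F_0,\dots,F_J$ lie in a subspace of an $L^2$ space of dimension at most $K$, then $\|\sup_j|F_j|\|_2\lesssim_qK^{1/2-1/q}\|F\|_{\V^q}$, where the variation is measured in the $L^2$ norm.
\end{lemma}

\begin{proof}
Normalize $\|F\|_{\V^q}=1$. Every finite subset $A$ of the subspace satisfies
\[ \big\|\sup_{G\in A}|G|\big\|_2\leq\min(K,|A|)^{1/2}\max_{G\in A}\|G\|_2 .\]
Indeed, one may either expand in an orthonormal basis and use Cauchy--Schwarz, or replace the supremum by an $\ell^2$ sum. Greedy selection gives a $2^{-m}$-net of $\{F_j\}$ with $O(2^{mq})$ elements. Telescoping along these nets, we obtain the bound $\sum_{m\geq0}2^{-m}\min(K,2^{mq})^{1/2}\lesssim_qK^{1/2-1/q}$.
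\end{proof}

Next we treat multipliers which jump only once.

\begin{lemma}\label{core}
Let $K,r,\Theta$ be as in Proposition \ref{MF}. Let $E\subset\TT$, $\tau:E\to\N$, and $\alpha:E\to\Theta$ be Borel, with
\[ \|b^{\tau(\theta)}(\theta-\alpha(\theta))\|\geq\delta/2,\qquad d_{\tau(\theta)}(\theta,\alpha(\theta))\leq r .\]
If $P_j$ is the indicator of $\{\theta\in E:\tau(\theta)<j\}$, then $\|\sup_j|P_j(S)g|\|_2\lesssim_\eps K^\eps r^2\|g\|_2$.
\end{lemma}

\begin{proof}
Put $\ell:=1+\log_2K$, $R:=Cr\ell$ with $C$ large, and $R':=2R\ell$.

\emph{Step 1: restricting the scales.} Call $i$ exceptional if $\|b^i(\alpha-\beta)\|\geq\delta/4$ and $d_i(\alpha,\beta)\leq R'+1$ for some $\alpha,\beta\in\Theta$. There are $O(K^2R')$ exceptional positions. Partition $\N$ into these singletons and the complementary intervals, and split $E$ according to the part which contains $\tau(\theta)$. By \eqref{RM2} and orthogonality, at the cost of an additive $O(\log(KR'))$ it suffices to treat a single part. Singletons are trivial, so suppose that $\tau$ takes values in an interval $I$ without exceptional positions, and let $j_0:=\min I$. By \eqref{run} and induction on $i$, for $\alpha,\beta\in\Theta$ and $i\in I$,
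\begin{equation}\label{stable}
d_{j_0}(\alpha,\beta)\leq R'\quad\Longrightarrow\quad d_i(\alpha,\beta)\leq R'+1\ \text{ and }\ \|b^i(\alpha-\beta)\|<\delta/4 .
\end{equation}

\emph{Step 2: clustering.} We use the standard ball-growing procedure (cf.\ \cite{LS}) in $(\Theta,d_{j_0})$. Pick a point, and take the least $t\in\N$ for which the ball of radius $(t+1)R$ about it has at most twice as many points as the ball of radius $tR$. Then $t\leq\log_2K$. Declare the smaller ball a cluster, delete the larger ball, and repeat with the remaining points. The resulting clusters have diameter at most $R'$, are more than $R$ apart, and contain at least half of the points. Iterating, we cover $\Theta$ by at most $\ell$ such families. Losing a factor $\ell$, we assume that $\Theta$ is the union of one family of clusters.

\emph{Step 3: averaging over shifts.} Let $p=1/(2r)$ and $z:=\sum_{i<j_0}z_ib^i$, where the $z_i\in\{0,\pm1\}$ are independent and take each of the values $\pm1$ with probability $p/4$. Then $\E\,e(z\xi)=\Gamma_{j_0}(\xi)$. By \eqref{Gamma}, we have $\Gamma_{j_0}(\theta-\alpha(\theta))\gtrsim1$ on $E$, while $\Gamma_{j_0}(\alpha-\beta)\leq1/K$ for $\alpha,\beta$ in different clusters.

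Let $g_\alpha$ be the result of applying the multiplier $1_{\theta\in E,\,\alpha(\theta)=\alpha}/\Gamma_{j_0}(\theta-\alpha)$ to $g$. The $g_\alpha$ have disjoint spectra, and $\sum_\alpha\|g_\alpha\|_2^2\lesssim\|g\|_2^2$. Comparing multipliers shows that
\[ P_j(S)g(y)=\E_zF_j(S^{-z}y,z),\qquad F_j(y,z):=\sum_\alpha e(z\alpha)P_j(S)g_\alpha(y).\]
Since $S$ preserves measure, Lemma \ref{chain} in the variable $z$ gives
\begin{equation}\label{shifted}
\big\|\sup_j|P_j(S)g|\big\|_2\lesssim_qK^{1/2-1/q}\big\|\|F(y,\cdot)\|_{\V^q}\big\|_{L^2_y}.
\end{equation}

For any scalars $a_\alpha$, with $Q$ running over the clusters,
\[ \E_z\Big|\sum_\alpha a_\alpha e(z\alpha)\Big|^2\leq\sum_Q\E_z\Big|\sum_{\alpha\in Q}a_\alpha e(z\alpha)\Big|^2+\sum_\alpha|a_\alpha|^2 .\]
By \eqref{mink}, it remains to estimate the variation of $\sum_{\alpha\in Q}e(z\alpha)P_j(S)g_\alpha$ when $Q$ is a cluster or a single point. This sequence arises by applying the $L^2_z$-valued multipliers $e(z\alpha(\theta))1_{\alpha(\theta)\in Q}P_j(\theta)$ to $\sum_{\alpha\in Q}g_\alpha$. They have one jump, of size $1$, at position $\tau(\theta)$. For any fixed $\beta\in Q$, \eqref{stable} shows that
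\[ \|b^{\tau(\theta)}(\theta-\beta)\|\geq\delta/4,\qquad d_{\tau(\theta)}(\theta,\beta)\leq3R'.\]
So Lemma \ref{single} gives the bound $C_qR'(\sum_{\alpha\in Q}\|g_\alpha\|_2^2)^{1/2}$. Thus \eqref{shifted} is at most $C_qK^{1/2-1/q}R'\|g\|_2$, and we conclude by taking $q$ close to $2$.
\end{proof}

\subsection{The Proof}
\begin{proof}[Proof of Proposition \ref{MF}]
We may assume that $\Theta\neq\emptyset$. For each $\theta$, choose $\alpha(\theta)\in\Theta$ to maximize $\sup\{i:d_i(\theta,\alpha)\leq r+1\}$. Let
\[ A(\theta):=\{i:\|b^i(\theta-\alpha(\theta))\|\geq\delta/2,\ d_i(\theta,\alpha(\theta))\leq r+1\}.\]
Let $\J'$ consist of $\J$ and all $i$ such that $\|b^i(\alpha-\beta)\|\geq\delta/2$ and $d_i(\alpha,\beta)\leq2r+2$ for some $\alpha,\beta\in\Theta$. Then $|A(\theta)|\lesssim r$ and $|\J'|\lesssim K^2r$. We call the positions in $A(\theta)\cup\J'$ \emph{marked}.

Suppose that $\beta\in\Theta$ and $d_j(\theta,\beta)\leq r$, and let $i\geq j$ be the first active position for $\theta-\beta$. By \eqref{run}, $\|b^j(\theta-\beta)\|\leq b^{j-i}$ and $d_i(\theta,\beta)\leq r+1$. The choice of $\alpha(\theta)$ and the triangle inequality show that $i$ is marked. If there is no such $i$, then $\|b^j(\theta-\beta)\|=0$.

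The marked positions cut $\N$ into at most $N\lesssim K^2r$ finite intervals, each ending at a marked position, and one infinite interval. Let $\tilde n_j(\theta)$ be the value of $n(\theta)$ at the left endpoint of the interval containing $j$. By \eqref{hyp} and the previous paragraph, $n_j=\tilde n_j$ on the infinite interval. On an interval $I$ ending at $i$,
\[ |n_j-\tilde n_j|\leq\min(o_I,Kb^{j-i}),\]
where $o_I$ is the oscillation of $n(\theta)$ on $I$. We use the first bound when $i-j\leq\log_b(KN)$, and the second otherwise. Since $\sum_Io_I^2\leq1$, we get $\sum_j|n_j-\tilde n_j|^2\lesssim\log(Kr)$. So it is enough to treat $\tilde n$.

The sequence $\tilde n(\theta)$ jumps only at marked positions, and each jump has norm at most $1$. The jumps at $A(\theta)\setminus\J'$ contribute $O(r)$ terms of the form $a(\theta)P_j(\theta)$, with $|a|\leq1$ and $P_j$ as in Lemma \ref{core}. We apply that lemma to each coordinate of $a(S)g$. What remains changes only at $\J'$ and has $\V^2$ norm $O(r)$, so \eqref{RM2} applies.
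\end{proof}

\section{Discarding Exceptional Frequencies}
\subsection{Reduction to Continuous Spectrum}
For $h\in\N$, set
\[ m_j(x,\theta):=\E_{n\in hb^j+\Ca_j}f(T^nx)e(n\theta),\]
so that $m_j(x,S)g(y)=\E_{n\in hb^j+\Ca_j}f(T^nx)g(S^ny)$. We will prove the following.

\begin{proposition}\label{reduced}
Let $T$ be ergodic, let $|f|\leq1$ have an atomless spectral measure, and let $h\in\N$. For almost every $x$, we have $m_j(x,S)g\to0$ almost everywhere, for every system $Y$ and every $g\in L^2(Y)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{reduced}]
Let $\mathcal M$ be the maximal operator of the averages over $\Ca\cap[0,N]$. It is bounded on $L^2$ by Corollary \ref{linear} and positivity.

First let $f$ and $g$ be bounded. If $b^{j+t-1}\leq N<b^{j+t}$, then all but a proportion $|D|^{1-t}$ of $\Ca\cap[0,N]$ is a union of sets $hb^j+\Ca_j$ with $h\in\Ca_t$. So the full averages converge as soon as $m_j(x,S)g(y)$ converges for each $h$ to a limit independent of $h$. When $f$ has an atomless spectral measure, this is Proposition \ref{reduced}. When $f$ is an eigenfunction, it is Corollary \ref{linear} on the product of $Y$ with a rotation.

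Conditional expectation onto the Kronecker factor preserves boundedness, so every bounded $f$ is the sum of a bounded function of the first kind and an $L^2$ limit of linear combinations of eigenfunctions. If $f_i\to f$ quickly in $L^2$, then $\mathcal M|f-f_i|(x)\to0$ off a null set which does not depend on $Y$. This proves the theorem for bounded $g$ and all $f\in L^2$.

In general we may assume that $\frac1{p_1}+\frac1{p_2}=\frac12$. H\"older's inequality bounds the averages by $(\mathcal M|f|^{p_1/2})^{2/p_1}(x)\,(\mathcal M|g|^{p_2/2})^{2/p_2}(y)$, with the usual interpretation for infinite exponents. The first factor is finite almost everywhere, so we may approximate $g$ by bounded functions.
\end{proof}

From now on $f\neq0$ and $h$ are as in Proposition \ref{reduced}, and $\sigma$ is the spectral measure of $\bar f$. It has no atoms, and $\sigma(\TT)\leq1$. By Corollary \ref{linear},
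\begin{equation}\label{trivial}
\big\|\sup_j|m_j(x,S)g|\big\|_2\lesssim\|g\|_2 .
\end{equation}

\subsection{Spectral Mass Along an Orbit}
Let $H:=L^2(D^\N)$, and let $H_j$ be the subspace of functions of the first $j$ coordinates. Writing $\omega_{<j}:=\sum_{i<j}\omega_ib^i$, define vectors in $H_j$ by
\[ \chi_j(\theta):=e(\omega_{<j}\theta)=\bigotimes_{i<j}v(b^i\theta),\qquad u_j(x):=\bar f(T^{\omega_{<j}}x).\]
Let $\Pi_t$ be the projection onto $v(t)$, and put
\[ B(t):=\tfrac12(I+\Pi_t),\qquad B_{\theta,j}:=\bigotimes_{i<j}B(b^i\theta),\]
with $B_{\theta,j}$ acting as the identity in the later coordinates. Since $\frac12I\leq B(t)\leq I$, we have $B(t)\leq(1+C_0\|t-t'\|)B(t')$ for some constant $C_0=C_0(D)$. Therefore
\begin{equation}\label{compare}
B_{\theta',j'}\leq e^{C_0d_j(\theta,\theta')}B_{\theta,j}\qquad(j\leq j').
\end{equation}

The operator $B_{\theta,j}$ measures spectral mass near $\theta$. Indeed, by \eqref{gap} and \eqref{sq},
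\begin{equation}\label{sdef}
\begin{split}
s(\theta,j):=\int\langle B_{\theta,j}u_j,u_j\rangle\,d\mu&=\int\langle B_{\theta,j}\chi_j(\xi),\chi_j(\xi)\rangle\,d\sigma(\xi)\\
&\lesssim\int e^{-cd_j(\xi,\theta)}d\sigma(\xi).
\end{split}
\end{equation}
The corresponding quantity along one orbit is
\[ s_x(\theta,j):=\lim_{J\to\infty}\langle B_{\theta,j}u_J(x),u_J(x)\rangle .\]
To see that the limit exists, apply Corollary \ref{linear} to the powers $T^{b^J}$ and the countably many functions $f\circ T^n\cdot\bar f\circ T^{n'}$. Off a single null set, we find for all $\theta$ and all $J\geq j$ that
\begin{equation}\label{orbit}
s_x(\theta,j)=\lim_{i\to\infty}\E_{m\in hb^i+b^J\Ca_{i-J}}\langle B_{\theta,j}u_J(T^mx),u_J(T^mx)\rangle .
\end{equation}
The function $s_x(\theta,j)$ takes values in $[0,1]$, is continuous in $\theta$, is $\mathcal Z$-measurable in $x$, and has integral $s(\theta,j)$.

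If $T$ is totally ergodic, then $s_x=s$. In general we have the following substitute.

\begin{proposition}\label{local}
There is $\gamma=\gamma(b,D)>0$ such that, for almost every $x$, there is $C_x<\infty$ with $s_x(\theta,j)\leq C_x\,s(\theta,j)^\gamma$ for all $\theta$ and $j$.
\end{proposition}

Let $\Ca_J^{\mathrm{ev}}$ be the set of elements of $\Ca_J$ whose digits in odd positions vanish. For $F\in L^2(\mathcal Z)$, the $L^2$ limit
\[ LF:=\lim_{J\to\infty}\E_{m\in\Ca_J^{\mathrm{ev}}}F\circ T^{-m}\]
exists, because the averages are eventually constant when $F$ is invariant under some $T^{b^i}$. We need an $L^p$-improving estimate, similar to that for Cantor--Lebesgue measures \cite{Ch}. We prove it by tensorization, as in \cite{Bo}.

\begin{lemma}\label{hyper}
There is $1<p_0<2$, depending only on $b$ and $D$, with $\|LF\|_2\leq\|F\|_{p_0}$.
\end{lemma}

\begin{proof}
All groups carry the uniform probability measure. On $\Z/b^2\Z$, the operator $L_1F(z):=\E_{a\in D}F(z-a)$ has $L^2$ norm $\lambda<1$ on functions of mean zero, by \eqref{gap}. For $1<p\leq2$, we have the convexity inequality $\|F\|_p^2\geq|\E F|^2+(p-1)\|F-\E F\|_p^2$ of \cite{RX}, and also $\|G\|_p\geq b^{1-2/p}\|G\|_2$. Choosing $p_0<2$ with $(p_0-1)b^{2-4/p_0}\geq\lambda^2$, we get $\|L_1F\|_2\leq\|F\|_{p_0}$.

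Let $L_n$ be the average over $-\Ca_{2n}^{\mathrm{ev}}$ on $\Z/b^{2n}\Z$. For $0\leq z<b^2$, write $F_z(z'):=F(z+b^2z')$. Then $(L_nF)_z$ is the average over $a\in D$ of translates of $L_{n-1}F_{(z-a)\bmod b^2}$. By induction, $\|(L_nF)_z\|_2\leq\E_a\|F_{(z-a)\bmod b^2}\|_{p_0}$, and the bound for $L_1$ gives $\|L_nF\|_2\leq\|F\|_{p_0}$.

If $F$ is a $T^{b^{2n}}$-invariant function on $X$, then by ergodicity the periodic sequence $z\mapsto F(T^zx)$ has the same norms as $F$ for almost every $x$. The lemma follows for such $F$, and then in general by density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Write $\eta:=t^\gamma$. By the Borel--Cantelli lemma along $t=2^{-k}$, it suffices to show that for small $t$,
\[ \mu\{x:\ s_x(\theta,j)>\eta\text{ for some }(\theta,j)\text{ with }s(\theta,j)\leq t\}\leq\eta .\]
Suppose not. By continuity in $\theta$, there are finitely many pairs $\tau=(\theta_\tau,j_\tau)$ with $s(\tau)\leq t$, and disjoint sets $Z_\tau\in\mathcal Z$ of total measure at least $\eta$, such that $s_x(\tau)>\eta$ on $Z_\tau$. Put
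\[ \phi_\tau:=L1_{Z_\tau},\qquad d(\tau,\tau'):=d_{\min(j_\tau,j_{\tau'})}(\theta_\tau,\theta_{\tau'}).\]
Note that $\phi_\tau\geq0$ and $\sum_\tau\phi_\tau\leq1$.

\emph{Step 1: a lower bound.} Let $B'_\tau\geq B_\tau$ be obtained by replacing the factors in even positions by the identity. Let $u'_J$ be obtained from $u_J$ by setting the even coordinates of $\omega$ to $0$. Then $|u_J'|\leq1$, and
\[ \langle B'_\tau u_J(x),u_J(x)\rangle=\E_{m\in\Ca_J^{\mathrm{ev}}}\langle B'_\tau u'_J(T^mx),u'_J(T^mx)\rangle .\]
Integrate over $Z_\tau$, replace $x$ by $T^{-m}x$, sum in $\tau$, and let $J\to\infty$. This gives $\eta^2\leq\int\|\sum_\tau\phi_\tau B'_\tau\|_{\mathrm{op}}\,d\mu$, and hence
\[ \eta^4\leq\sum_{\tau,\tau'}\|B'_\tau B'_{\tau'}\|_{\mathrm{op}}\int\phi_\tau\phi_{\tau'}\,d\mu .\]

For any vector $w$, we have $|B(\xi)w|^2=|w|^2-\frac34|(I-\Pi_\xi)w|^2$. So if $|w|=1$ and $|B(\xi)B(\xi')w|^2=1-a^2$, then $w$ is within $O(a)$ of both of the lines spanned by $v(\xi)$ and $v(\xi')$. By \eqref{gap}, it follows that $\|B(\xi)B(\xi')\|_{\mathrm{op}}\leq1-c\|\xi-\xi'\|^2$. Since $\|b^{i+1}\xi\|\leq b\|b^i\xi\|$, the odd terms of the sum in \eqref{sq} add up to at least $c\Lambda_j(\xi)-C$. We conclude that
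\begin{equation}\label{lower}
\eta^4\lesssim\sum_{\tau,\tau'}e^{-cd(\tau,\tau')}\int\phi_\tau\phi_{\tau'}\,d\mu .
\end{equation}

\emph{Step 2: an upper bound.} We replace the metric by a random tree, as in locality-sensitive hashing \cite{IM}. Independently for each $i$, let $\pi_i:\TT\to\{0,1\}$ be identically $0$ with probability $\frac12$, and otherwise the indicator of a uniformly random half circle. Then $\pi_i(\xi)=\pi_i(\xi')$ with probability $1-\|\xi-\xi'\|$. Give $\tau$ the word $(\pi_i(b^i\theta_\tau))_{i<j_\tau}$, and write $\tau\preceq\tau'$ if the word of $\tau$ is an initial segment of that of $\tau'$. When $j_\tau\leq j_{\tau'}$,
\begin{equation}\label{hash}
e^{-2d(\tau,\tau')}\leq\mathbb P(\tau\preceq\tau')\leq e^{-d(\tau,\tau')}.
\end{equation}

If $j_{\tau'}\geq j_\tau$ and $d(\tau,\tau')\leq R$, then \eqref{compare} shows that $s_x(\tau)\geq e^{-C_0R}\eta$ on $Z_{\tau'}$. By Markov's inequality, these sets $Z_{\tau'}$ have total measure at most $e^{C_0R}t/\eta$. So, for a suitable $R$,
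\[ \E\sum_{\tau'\succeq\tau}\mu(Z_{\tau'})\leq e^{-R}+e^{C_0R}t/\eta=2(t/\eta)^{1/(C_0+1)}=:\kappa^2 .\]
Call $\tau$ \emph{heavy} if $\sum_{\tau'\succeq\tau}\mu(Z_{\tau'})>\kappa$, and \emph{light} otherwise. Each $\tau$ is heavy with probability at most $\kappa$. So the expected contribution of the heavy $\tau$ to $\sum_{\tau\preceq\tau'}\int\phi_\tau\phi_{\tau'}$ is at most $\kappa$.

For the light $\tau$ we split into pieces of comparable mass, as in \cite{CK}. List them in the lexicographic order of their words. Cut the list into consecutive blocks whose sets $Z_\tau$ have total measure in $(\kappa,2\kappa]$, allowing the last block to be smaller. If $\tau$ is light, then $\{\tau':\tau'\succeq\tau\}$ is an interval of this list which contains $\tau$ and has mass at most $\kappa$. It therefore meets at most two consecutive blocks. With $Z$ running over the unions of the sets in a block, Lemma \ref{hyper} bounds the light contribution by
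\[ 3\sum_Z\|L1_Z\|_2^2\leq3\sum_Z\mu(Z)^{2/p_0}\lesssim\kappa^{2/p_0-1}.\]

By \eqref{hash}, we obtain $\sum_{\tau,\tau'}e^{-2d(\tau,\tau')}\int\phi_\tau\phi_{\tau'}\lesssim(t/\eta)^c$. The weights $\int\phi_\tau\phi_{\tau'}$ sum to at most $1$, so H\"older's inequality and \eqref{lower} give $\eta^4\lesssim(t/\eta)^c$, with a smaller $c$ independent of $\gamma$. If $\gamma$ is small enough, this is false for all small $t$.
\end{proof}

\subsection{Negligible Sets}
\begin{definition}
The \emph{cost} of a ball $\Delta_j(\theta,R)$ is $e^{C_0R}s(\theta,j)^\gamma$. A set $E\subset\TT$ is \emph{negligible} if it has countable covers by balls of arbitrarily small total cost.
\end{definition}

Countable unions of negligible sets are negligible. So are points, since $s(\theta,j)\to0$ by \eqref{sdef} and the absence of atoms. The next lemma replaces the classical fact that sequences with mutually singular spectral measures are uncorrelated \cite{CKM}.

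\begin{lemma}\label{null}
Let $x$ satisfy \eqref{orbit} and the conclusion of Proposition \ref{local}. If $g\in L^2(Y)$ and $\sigma_g$ is carried by a negligible Borel set, then $m_j(x,S)g\to0$ almost everywhere.
\end{lemma}

\begin{proof}
Normalize $\|g\|_2=1$ and let $0<\eps<1$. Choose finitely many balls $\Delta_{j_l}(\theta_l,R_l)$, of total cost at most $\eps$, whose union $E'$ carries all but $\eps^2$ of $\sigma_g$. Let $J:=\max j_l$, and consider the positive invertible operator
\[ B:=\sum_le^{C_0R_l}B_{\theta_l,j_l}\quad\text{on }H_J .\]
If $\theta$ lies in the $l$-th ball, then $B\geq B_{\theta,j_l}$ by \eqref{compare}. As $B_{\theta,j_l}$ fixes $\chi_J(\theta)$, we get $\langle B^{-1}\chi_J(\theta),\chi_J(\theta)\rangle\leq1$ on $E'$.

For a function $G$ on $Y$, let $w_G(y):=G(S^{\omega_{<J}}y)\in H_J$. The spectral theorem gives $\int\langle B^{-1}w_G,w_G\rangle\,d\nu\leq1$ for $G=1_{E'}(S)g$. By approximation, there is a \emph{bounded} $G$ for which this integral is at most $2$ and $\|g-G\|_2\leq2\eps$.

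With $m$ ranging over $hb^j+b^J\Ca_{j-J}$, Cauchy--Schwarz gives
\begin{align*}
|m_j(x,S)G(y)|^2&=|\E_m\langle w_G(S^my),u_J(T^mx)\rangle|^2\\
&\leq\E_m\langle Bu_J,u_J\rangle(T^mx)\cdot\E_m\langle B^{-1}w_G,w_G\rangle(S^my).
\end{align*}
By \eqref{orbit} and Proposition \ref{local}, the first factor has a limit which is at most $C_x\eps$. By Corollary \ref{linear}, the second converges almost everywhere to a function with integral at most $2$. Together with \eqref{trivial}, this shows that $\|\limsup_j|m_j(x,S)g|\|_2\lesssim\eps+(C_x\eps)^{1/2}$.
\end{proof}

\section{Completing the Proof}
\subsection{The Decomposition}
We first show that the heavy balls at all scales are controlled by one finite set of frequencies.

\begin{lemma}\label{centres}
For $t>0$ and $r\geq1$ there is $\Theta(t,r)\subset\TT$, with at most $1/t$ elements, such that $d_j(\theta,\Theta(t,r))\leq2r$ whenever $\sigma(\Delta_j(\theta,r))\geq t$.
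\end{lemma}

\begin{proof}
Fix $J$. For $j=J,J-1,\dots,0$ in turn, keep selecting points $\theta$ with $\sigma(\Delta_j(\theta,r))\geq t$ whose $d_j$-distance from all points selected so far exceeds $2r$. Since $d_j$ increases with $j$, the corresponding balls are disjoint. So at most $1/t$ points are selected, and the conclusion holds for $j\leq J$. Now let $J\to\infty$ and pass to a convergent subsequence of these finite sets.
\end{proof}

With the convention $d_j(\theta,\emptyset)=\infty$, define the cutoffs
\[ \Psi^{t,r}_j(\theta):=\min\Big(1,\big(2r+1-d_j(\theta,\Theta(t,r))\big)_+\Big).\]
They are non-increasing in $j$, and
\begin{equation}\label{cutoff}
|\Psi^{t,r}_{j+1}-\Psi^{t,r}_j|(\theta)\leq\max\{\|b^j(\theta-\alpha)\|:\alpha\in\Theta(t,r),\ d_j(\theta,\alpha)\leq3r\}.
\end{equation}

Let $M$ be a large integer, to be chosen in terms of $b$ and $D$, and put $\eps:=1/M$. For $k\geq3$ and $0\leq l\leq M+1$, set
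\[ t_l:=2^{-k(1-l\eps)},\quad r_l:=k^{2l+2},\quad\Theta^{k,l}:=\Theta(t_l,r_l),\quad\Psi^{k,l}:=\Psi^{t_l,r_l}.\]
Note that $\Psi^{k,M+1}=0$, since $t_{M+1}>1$. For $0\leq l\leq M$, define
\[ \Phi^k:=\Psi^{k,0}\prod_{3\leq k'<k}(1-\Psi^{k',0}),\qquad\Phi^{k,l}:=\Phi^k\,\Psi^{k,1}\cdots\Psi^{k,l}\,(1-\Psi^{k,l+1}).\]
For each $j$ we have $\Psi_j^{k,0}\equiv1$ once $k$ is large. Hence $\sum_k\Phi_j^k=1$, with finitely many non-zero terms, and $\sum_l\Phi^{k,l}=\Phi^k$. The index $l$ compensates for the failure of doubling. If $k\geq4$ and $\Phi_j^{k,l}(\theta)\neq0$, then
\begin{equation}\label{support}
d_j(\theta,\Theta^{k,l})\leq3r_l,\qquad\sigma(\Delta_j(\theta,r_{l+1}))\leq2^{\eps k}t_l,\qquad s(\theta,j)\lesssim2^{-k}.
\end{equation}
The last bound follows from \eqref{sdef}, since $\sigma(\Delta_j(\theta,(k-1)^2))<2^{1-k}$.

\subsection{The Estimate at One Level}
\begin{proposition}\label{level}
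If $M$ is large enough, then for almost every $x$ the following holds for all sufficiently large $k$ and all $0\leq l\leq M$. There is a Borel set $\Bad^{k,l}(x)\subset\TT$, covered by balls of total cost at most $2^{-\gamma k/2}$, such that
\[ \Big\|\sup_j\big|\big(1_{\TT\setminus\Bad^{k,l}(x)}\,\Phi_j^{k,l}\,m_j(x,\cdot)\big)(S)g\big|\Big\|_2\leq2^{-\eps k/2}\|g\|_2 \]
for every system $Y$ and every $g\in L^2(Y)$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi^{k,l}$, $\Theta=\Theta^{k,l}$, and $r=3r_l$. We may assume that $\Theta\neq\emptyset$. The constants in $\lesssim$ and $O(\cdot)$ may now depend on $M$, but $c$ and $C$ do not.

\emph{Step 1: factorization.} Choose $\alpha(\theta)\in\Theta$ to maximize $\sup\{j:d_j(\theta,\alpha)\leq r\}$. Then $d_j(\theta,\alpha(\theta))\leq r$ whenever $\Phi_j(\theta)\neq0$.

Let $\No$ be the noise operator on $H$ which acts as $\E+(1-1/r)^{1/2}(I-\E)$ in each coordinate. It is a self-adjoint contraction, and is invertible on each $H_j$. With $n:=hb^j+\omega_{<j}$, define vectors in $H_j$ by
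\[ U_{\alpha,j}(x):=\No[e(-n\alpha)\bar f(T^nx)],\quad V_j(\zeta):=\No[e(n\zeta)],\quad W_j(\zeta):=\No^{-1}[e(n\zeta)].\]
Then $|U_{\alpha,j}|\leq1$, the function $U_{\alpha,j}$ arises by applying the multiplier $V_j(\cdot-\alpha)$ to $\bar f$, and
\[ m_j(x,\theta)=\langle W_j(\theta-\alpha),U_{\alpha,j}(x)\rangle .\]
In a single coordinate, $|\No v|^2=1-(1-|\E v|^2)/r$ and $|\No^{-1}v|^2=1+(1-|\E v|^2)/(r-1)$ for $v=v(t)$. So \eqref{gap} and \eqref{sq} give
\begin{equation}\label{VW}
\begin{aligned}
|V_j(\zeta)|&\lesssim e^{-c\Lambda_j(\zeta)/r},&|V_{j+1}(\zeta)-V_j(\zeta)|&\lesssim\|b^j\zeta\|\,|V_j(\zeta)|,\\
1\leq|W_j(\zeta)|&\leq e^{C\Lambda_j(\zeta)/r},&|W_{j+1}(\zeta)-W_j(\zeta)|&\lesssim\|b^j\zeta\|\,|W_j(\zeta)|.
\end{aligned}
\end{equation}
Setting $\Omega_j(\theta):=\Phi_j(\theta)W_j(\theta-\alpha(\theta))$, we have
\begin{equation}\label{factor}
\Phi_j(\theta)m_j(x,\theta)=\langle\Omega_j(\theta),U_{\alpha(\theta),j}(x)\rangle .
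\end{equation}

The sequence $\Phi(\theta)$ is a product of two monotone sequences in $[0,1]$. Hence \eqref{VW} gives $\|\Omega(\theta)\|_{\V^1}\lesssim r$. Let $\Theta^*$ be the union of the sets $\Theta^{k',0}$ with $k'<k$ and $\Theta^{k,l'}$ with $l'\leq M$. Then $|\Theta^*|\lesssim2^k$, and by \eqref{cutoff} and \eqref{VW},
\begin{equation}\label{Omega}
|\Omega_{j+1}(\theta)-\Omega_j(\theta)|\lesssim k\max\{\|b^j(\theta-\alpha)\|:\alpha\in\Theta^*,\ d_j(\theta,\alpha)\leq3r_M\}.
\end{equation}

\emph{Step 2: freezing the weights.} Let $j_\alpha$ be the least $j$ with
\[ \sigma(\Delta_j(\alpha,r_{l+1}/2))\leq2^{\eps k}t_l .\]
Since $r\leq r_{l+1}/2$, \eqref{support} shows that $\Phi_j(\theta)=0$ for $j<j_{\alpha(\theta)}$. So \eqref{factor} remains true if we redefine $U_{\alpha,j}:=U_{\alpha,j_\alpha}$ for $j<j_\alpha$. If there is no such $j_\alpha$, we put $U_{\alpha,j}:=0$.

Fix $2<q\leq3$ with $9(1-2/q)\leq\eps$. By \eqref{VW}, the multipliers of $U_\alpha$ are constant multiples of $a(\xi):=e^{-cd_{j_\alpha}(\xi,\alpha)/2r}$ times multipliers which satisfy the hypotheses of Lemma \ref{single}, with $Cr$ in place of $r$. Applying that lemma to $a(T)\bar f$, we find that
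\[ \int\|U_\alpha(x)\|_{\V^q}^2\,d\mu\lesssim r^2\int a^2\,d\sigma\leq r^2\big(2^{\eps k}t_l+e^{-ck^2}\big).\]
Since $|\Theta|\leq1/t_l\leq2^k$, the sum over $\alpha$ is $O(r^22^{\eps k})$. By the Borel--Cantelli lemma, for almost every $x$ and all large $k$,
\[ \sum_{\alpha\in\Theta}\|U_\alpha(x)\|^2_{\V^q}\leq2^{2\eps k}.\]

Fix such $x$ and $k$. Let $\tilde U_\alpha$ be the sequence which starts at $U_{\alpha,0}$, and is reset to $U_{\alpha,j}$ whenever it would otherwise be more than $4^{-k}$ away from $U_{\alpha,j}$. It changes at most $(4^k2^{\eps k})^q\leq2^{9k}$ times. By H\"older's inequality,
\begin{equation}\label{frozen}
|U_{\alpha,j}-\tilde U_{\alpha,j}|\leq4^{-k},\qquad\sum_\alpha\|\tilde U_\alpha\|_{\V^2}^2\lesssim2^{3\eps k}.
\end{equation}

\emph{Step 3: the exceptional set.} We ignore those $\theta$ for which $\Phi_j(\theta)=0$ for all $j$. For the others, let $j(\theta)$ be the least $j$ with $\Phi_j(\theta)\neq0$. Let $P_\theta$ be the orthogonal projection of $H$ onto the products of $W_{j(\theta)}(\theta-\alpha(\theta))$ with functions of the coordinates $i\geq j(\theta)$. Every $\Omega_j(\theta)$ lies in the range of $P_\theta$. Define
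\[ \Bad=\Bad^{k,l}(x):=\big\{\theta:\|P_\theta\tilde U_{\alpha(\theta)}\|_{\V^2}>2^{-\eps k}\big\}.\]

In a single coordinate,
$|\langle\No^{-1}v(t),\No^{-1}v(t')\rangle|\leq1-c\|t-t'\|^2+C\|t\|/r$.
So if $\alpha(\theta)=\alpha(\theta')=\alpha$ and $j=j(\theta)\leq j(\theta')$, then
\begin{equation}\label{orth}
\|P_\theta P_{\theta'}\|_{\mathrm{op}}\leq|\langle W_j(\theta-\alpha),W_j(\theta'-\alpha)\rangle|\leq Ce^{-cd_j(\theta,\theta')}.
\end{equation}
Let $N_*:=\lceil2^{6\eps k}\rceil$ and $R:=C_1\eps k$. We choose $C_1=C_1(b,D)$ so that $Ce^{-cR}\leq1/N_*$ for large $k$.

For each $\alpha$, select a point $\theta_1\in\Bad$ with $\alpha(\theta_1)=\alpha$ and $j(\theta_1)$ minimal, remove the ball $\Delta_{j(\theta_1)}(\theta_1,R)$ from $\Bad\cap\{\alpha(\cdot)=\alpha\}$, and repeat. Stop when nothing remains, or when $N_*$ points have been selected. Let $N_\alpha$ be the number of selected points. By \eqref{orth} and Schur's test, $\sum_i|P_{\theta_i}w|^2\leq2|w|^2$ for all $w\in H$. Applying \eqref{RM} to each sequence $P_{\theta_i}\tilde U_\alpha$ and summing, we get
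\[ N_\alpha2^{-2\eps k}\leq\sum_i\|P_{\theta_i}\tilde U_\alpha\|_{\V^2}^2\lesssim k^2\|\tilde U_\alpha\|_{\V^2}^2 .\]
By \eqref{frozen}, $\sum_\alpha N_\alpha\lesssim k^22^{5\eps k}$, which is less than $N_*$ for large $k$. So the selected balls cover $\Bad$. By \eqref{support}, their total cost is
\[ O\big(2^{6\eps k}e^{C_0C_1\eps k}2^{-\gamma k}\big).\]
This is at most $2^{-\gamma k/2}$ for large $k$, once $M$ is large enough in terms of $b$ and $D$.

\emph{Step 4: the maximal estimate.} Split \eqref{factor}, for $\theta\notin\Bad$, as
\[ \langle\Omega_j(\theta),P_\theta\tilde U_{\alpha(\theta),j}\rangle+\sum_{\alpha\in\Theta}\langle1_{\alpha(\theta)=\alpha}\Omega_j(\theta),U_{\alpha,j}-\tilde U_{\alpha,j}\rangle .\]
The first term has $\V^2$ norm $O(r2^{-\eps k})$. Outside the at most $2^{10k}$ positions where some $\tilde U_\alpha$ changes, its increments obey the bound \eqref{Omega}. After normalizing, we apply Proposition \ref{MF} with the frequencies $\Theta^*$, the radius $3r_M=k^{O(1)}$, $K=2^{11k}$, and $\eps/44$ in place of $\eps$. This bounds the corresponding maximal operator by $k^{O(1)}2^{\eps k/4}2^{-\eps k}$.

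In the second term, the vectors $U_{\alpha,j}-\tilde U_{\alpha,j}$ do not depend on $\theta$. So its maximal function is pointwise at most
\[ 4^{-k}\sum_{\alpha\in\Theta}\sup_j\big|\big(1_{\TT\setminus\Bad}1_{\alpha(\cdot)=\alpha}\Omega_j\big)(S)g\big| .\]
By Proposition \ref{MF} for $H$-valued multipliers, this has $L^2$ norm at most $4^{-k}\cdot2^k\cdot k^{O(1)}2^{\eps k/4}\|g\|_2$. The two bounds together prove the proposition.
\end{proof}

\subsection{Summing the Levels}
\begin{proof}[Proof of Proposition \ref{reduced}]
Fix $x$ satisfying \eqref{orbit} and the conclusions of Propositions \ref{local} and \ref{level}. None of these conditions depends on the choice of $Y$. The Borel set
\[ E:=\Big(\limsup_{k\to\infty}\bigcup_l\Bad^{k,l}(x)\Big)\cup\bigcup_k\big(\Theta^{k,0}+\Z[1/b]\big) \]
is negligible. By Lemma \ref{null}, we may assume that $\sigma_g(E)=0$.

If $\theta\notin E$, then $\theta$ lies in only finitely many of the sets $\Bad^{k,l}(x)$. Moreover, for each $k$ we have $d_j(\theta,\Theta^{k,0})\to\infty$, so that $\Phi_j^k(\theta)=0$ for all large $j$. Let $G$ be the set of $\theta$ such that
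\[ \theta\notin\Bad^{k,l}(x)\ \text{ for all }k\geq k_0\text{ and all }l,\qquad\Phi_j^k(\theta)=0\ \text{ for all }k<k_0,\ j\geq J.\]
Given $\eta>0$, we can choose $k_0$ as large as we like, and then $J$, so that $\sigma_g(\TT\setminus G)\leq\eta^2$. For $j\geq J$,
\[ 1_G\,m_j(x,\cdot)=1_G\sum_{k\geq k_0}\sum_{l=0}^M1_{\TT\setminus\Bad^{k,l}(x)}\Phi_j^{k,l}m_j(x,\cdot).\]
Applying Proposition \ref{level} to $1_G(S)g$, and \eqref{trivial} to the remainder, we obtain
\[ \big\|\limsup_j|m_j(x,S)g|\big\|_2\lesssim\eta+M\sum_{k\geq k_0}2^{-\eps k/2}\|g\|_2 .\]
The right side is arbitrarily small. This proves Proposition \ref{reduced}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
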